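\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,tikz,hyperref}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Root}{$\HH$-$k$-\textsc{Root}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\title{Powers of planar graphs are hard to recognize}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of recognizing squares of planar graphs. Hardness was
previously known for squares of graphs that become planar after deleting six vertices.
Our main result is that, for every fixed $k\ge 2$, it is {\sf NP}-complete to decide
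whether a graph is the $k$-th power of a planar graph. In fact, it is {\sf NP}-hard to
distinguish graphs with a planar $k$-th root of maximum degree at most $25$ from graphs
with no $k$-th root at all. We also classify the minor-closed classes whose $k$-th powers
can be recognized efficiently among graphs of large but bounded degree: unless
${\sf P}={\sf NP}$, they are exactly the classes of power-bounded clique-width.
\end{abstract}

\section{Introduction}

This paper concerns graph roots and planarity. For a positive integer $k$, the
{\it $k$-th power} $H^k$ of a graph $H$ has the same vertex set as $H$, and two distinct
vertices are adjacent in $H^k$ if their distance in $H$ is at most $k$. If $G=H^k$, then
$H$ is a {\it $k$-th root} of $G$, and a {\it square root} when $k=2$. Powers are easy to
compute, but roots are not. Motwani and Sudan~\cite{MS} proved that it is {\sf NP}-complete
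to decide whether a graph has a square root, and the same holds for every fixed
$k\ge 3$~\cite{Lau,LN}. Two kinds of restriction have therefore been studied.
\begin{itemize}
\item One can restrict the {\em input graph}. The existence of a square root can be decided
in polynomial time for planar graphs~\cite{LS}, for graphs in any proper minor-closed
class~\cite{NT}, and for graphs of maximum degree at most six~\cite{CCGKPS}.
\item One can restrict the {\em root}. For a graph class $\HH$, the problem \Root{} asks
whether a given graph has a $k$-th root in $\HH$. It is solvable in polynomial time for
trees and every $k$~\cite{KC,LS}. For $k=2$ it is also solvable in polynomial time for
bipartite graphs~\cite{Lau}, cacti~\cite{GKPS}, outerplanar graphs, and graphs of pathwidth
at most two~\cite{GHKLP}.
\end{itemize}

The two restrictions are quite different, since the square of a star is already a complete
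graph. In particular, the algorithm for planar inputs does not answer the following
question: {\em can one decide in polynomial time whether a graph has a planar square root?}
This question was left open in~\cite{GHKLP} and~\cite{DLM}. The closest result that we know
of is due to Dvo\v{r}\'ak, Lahiri, and Moore~\cite{DLM}. They proved that
$\HH$-$2$-\textsc{Root} is {\sf NP}-hard when $\HH$ is the class of $6$-apex graphs, that is,
graphs that can be made planar by deleting at most six vertices. We settle the planar case,
and we do so for every exponent.

Our approach is related to the work of Bonomo, Grippo, Milani\v{c}, and Safe~\cite{BGMS} on
clique-width of graph powers. In the proof of their Lemma~5.2, each vertex of a part of
bounded diameter is described by its truncated distances to a few distinguished vertices.
This description determines its neighborhood in the power, so the power forgets the other
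details of that part. They use this loss of information to bound the clique-width. We use a similar loss
to hide a satisfying assignment. We fix a set of vertices, called hubs, prescribe the
distances from all other vertices to the hubs, and exhibit many planar graphs that realize
these distances and have the same power. To pass from squares to higher powers we use an
idea from~\cite[Section~4]{BGMS}: pendant paths whose lengths depend on the exponent
make a high power retain information about short distances. The way in which pendant paths
force the distances to the hubs in every root goes back to Motwani and Sudan~\cite{MS}; see
also~\cite{Lau,LN}.

The results are as follows.

First, we introduce a problem in which each of a set of triangular faces of a plane graph
selects one of its corners, and we show that it is {\sf NP}-complete
(Theorem~\ref{thm:corner}).

Second, we associate with each instance of this problem and each $k\ge 2$ a graph $G_k$. If
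the instance has a solution, then $G_k$ has a planar $k$-th root of bounded degree
(Theorem~\ref{thm:sufficient}). Otherwise $G_k$ has no $k$-th root, planar or not
(Proposition~\ref{prop:necessary}).

Third, we deduce our main result: for every $k\ge 2$, the problem \Root{} is {\sf NP}-hard
whenever $\HH$ contains all planar graphs of maximum degree at most $25$
(Theorem~\ref{thm:main}). This covers planar graphs, graphs embeddable in any fixed surface,
and $t$-apex graphs for every $t$.

Finally, we obtain a dichotomy for minor-closed classes $\HH$ and inputs of bounded degree
(Theorem~\ref{thm:dichotomy}). The dividing line is power-boundedness of the clique-width,
the property introduced in~\cite{BGMS}.

Section~\ref{sec:prelim} collects notation and known results. Section~\ref{sec:corner}
treats the corner selection problem, and Section~\ref{sec:construction} defines $G_k$.
Planar roots of $G_k$ are constructed in Section~\ref{sec:sufficient}. In
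Section~\ref{sec:classes} we analyze arbitrary roots and prove the complexity results.
Section~\ref{sec:discussion} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

We consider finite undirected graphs without loops or parallel edges.

\bigskip
\noindent{\bf Graphs and graph classes.}
We write $\dist_H(u,v)$ for the distance between $u$ and $v$ in $H$, and $N_H[v]$ for the
closed neighborhood of $v$. Edges are regarded as two-element sets, and we abbreviate
$\{a,b\}$ to $ab$. A path with an end $v$ is {\it pendant at $v$} if its vertices other than
$v$ are incident with no edges outside the path. A {\it plane graph} is a graph together with
a crossing-free drawing in the plane. A graph class is {\it minor-closed} if it contains all
minors of its members. Every such class is defined by finitely many forbidden
minors~\cite{RS20} and can be recognized in polynomial time~\cite{RS13}.

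\bigskip
\noindent{\bf Treewidth and clique-width.}
Following~\cite{BGMS}, a class $\HH$ is of {\it power-bounded clique-width} if, for some
$j\ge 1$, the graphs $H^j$ with $H\in\HH$ have bounded clique-width. The next two
propositions are needed only in Section~\ref{sec:minor}.

\begin{proposition}[Bonomo et al.~\cite{BGMS}, Robertson--Seymour~\cite{RS5}]
\label{prop:minor}
A minor-closed class is of power-bounded clique-width if and only if it has bounded
treewidth. If it has unbounded treewidth, then it contains all planar graphs.
\end{proposition}

\begin{proposition}[Bodlaender~\cite{Bod}, Courcelle~\cite{Cou}]\label{prop:mso}
Fix an integer $w$ and a sentence $\psi$ of monadic second-order logic with quantification
over sets of vertices and sets of edges. One can decide in linear time whether a given graph
has treewidth at most $w$ and satisfies $\psi$.
\end{proposition}

\bigskip
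\noindent{\bf Satisfiability.}
The {\it incidence graph} of a formula in conjunctive normal form is the bipartite graph that
joins each variable to the clauses in which it occurs. We call the formula {\it restricted}
if its incidence graph is planar, every clause has two or three literals on distinct
variables, and every variable occurs exactly three times, twice with one sign and once with
the other.

\begin{proposition}[Lichtenstein~\cite{Lic}, Dahlhaus et al.~\cite{DJPSY}]\label{prop:sat}
Deciding whether a restricted formula is satisfiable is {\sf NP}-complete.
\end{proposition}

\section{Corner selection: the definition, an example, and hardness}\label{sec:corner}

The following problem isolates the choices that a root will have to make.

\begin{definition}\label{def:corner}
An instance of {\sc Corner Selection} is a triple $(\Gamma,\FF,\tau)$ such that:
\begin{itemize}
\item $\Gamma$ is a plane graph with all degrees between $1$ and $6$;
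\item $\FF$ is a set of faces of $\Gamma$ bounded by pairwise distinct triangles, and every
edge of $\Gamma$ is a side of some face in $\FF$;
\item $\tau$ assigns to each edge $e$ a set $\tau(e)\subseteq e$ of {\em marked ends}.
\end{itemize}
We identify a face in $\FF$ with the set of its three vertices. A {\em selection} is a map
$\sigma$ with $\sigma(f)\in f$ for all $f\in\FF$. A face $f\in\FF$ {\em serves} its side $e$
if $\sigma(f)\in\tau(e)$. The selection is {\em valid} if every edge $e$ with
$\tau(e)\neq\emptyset$ is served by some face. The question is whether a valid selection
exists.
\end{definition}

\begin{example}\label{ex:clause}
Suppose that both ends of every side of $f\in\FF$ are marked. Then $f$ serves the two sides
containing $\sigma(f)$ but not the third one. Hence, under a valid selection, at least one
side of $f$ is served by another face.
\end{example}

Faces of this kind will represent clauses.

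\begin{theorem}\label{thm:corner}
{\sc Corner Selection} is {\sf NP}-complete.
\end{theorem}

\begin{proof}
Membership in {\sf NP} is clear. Let $\varphi$ be a restricted formula, and fix a plane
drawing of its incidence graph. We replace its vertices by small disjoint polygons and its
edges by thin bands, as follows (see Fig.~\ref{fig:gadget}).

\begin{itemize}
\item Each clause becomes a triangle. For each side $e$ of this triangle, set $\tau(e)=e$.

\item Each variable becomes a pentagon $za_0a_1a_2a_3$ with diagonals $za_1$ and $za_2$. It
has three faces $f_i=\{z,a_{i-1},a_i\}$, where $i=1,2,3$. Set
\[
\tau(za_1)=\tau(za_2)=\{z\},\qquad \tau(a_{i-1}a_i)=\{a_{i-1}\}\quad(i=1,2,3).
\]
Number the three occurrences of the variable along their cyclic order in the drawing,
starting so that occurrence $2$ is the one whose sign differs from the other two. The side
$a_{i-1}a_i$ is reserved for occurrence $i$.

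\item Each occurrence becomes a band joining its side $a_{i-1}a_i$ to a side $cc'$ of the
triangle of its clause. Different occurrences use different sides. The band is a
quadrilateral $a_{i-1}a_ic'c$, divided by the diagonal $a_ic$ into the faces
$g=\{a_{i-1},a_i,c\}$ and $h=\{a_i,c,c'\}$. Set $\tau(a_ic)=\{a_i\}$.
\end{itemize}
All other edges have no marked ends. Let $\Gamma$ be the resulting plane graph, and let $\FF$
consist of the clause triangles and all faces $f_i$, $g$, and $h$. There is at most one band
between a given pentagon and a given triangle, so $\Gamma$ has no parallel edges. A vertex
$z$ has degree $4$, a vertex $a_i$ has degree at most $3+2+1$, and a vertex of a clause
triangle has degree at most $2+2+2$. Thus $(\Gamma,\FF,\tau)$ is an instance, and it can be
constructed in polynomial time.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[>=stealth,scale=1.1,hub/.style={circle,fill,inner sep=1.6pt}]
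\node[hub,label=left:$z$] (z) at (0,0) {};
\node[hub,label=above:$a_0$] (a0) at (0.6,1.6) {};
\node[hub,label=above right:$a_1$] (a1) at (1.8,0.7) {};
\node[hub,label=below right:$a_2$] (a2) at (1.8,-0.7) {};
\node[hub,label=below:$a_3$] (a3) at (0.6,-1.6) {};
\node[hub,label=above:$c$] (c) at (3.8,0.7) {};
\node[hub,label=below:$c'$] (d) at (3.8,-0.7) {};
\node[hub] (e) at (5.1,0) {};
\draw (z)--(a0) (z)--(a3) (a1)--(c) (a2)--(d);
\draw[->] (a1)--(z);  \draw[->] (a2)--(z);
\draw[->] (a1)--(a0); \draw[->] (a2)--(a1); \draw[->] (a3)--(a2);
\draw[->] (c)--(a2);
\draw[<->] (c)--(d);  \draw[<->] (c)--(e);  \draw[<->] (d)--(e);
\node at (0.8,0.8) {$f_1$}; \node at (1.25,0) {$f_2$}; \node at (0.8,-0.8) {$f_3$};
\node at (2.4,0.25) {$g$};  \node at (3.25,-0.25) {$h$};
\end{tikzpicture}
\caption{A variable, the band of its second occurrence, and a clause. Arrowheads indicate
marked ends.}\label{fig:gadget}
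\end{figure}

Suppose that $\varphi$ has a satisfying assignment. For each occurrence, put
\[
\bigl(\sigma(f_i),\sigma(g),\sigma(h)\bigr)=
\begin{cases}
(a_{i-1},\,a_i,\,c), & \text{if its literal is true;}\\
(z,\,a_{i-1},\,a_i), & \text{if its literal is false.}
\end{cases}
\]
In both cases the edges $a_{i-1}a_i$ and $a_ic$ are served. One of occurrences $1$ and $2$ is
false, so $za_1$ is served. Likewise, $za_2$ is served. In each clause choose a true literal,
and let the clause triangle select the vertex opposite to the side $cc'$ used by that
literal. The triangle serves its other two sides, and $h$ serves $cc'$. Hence $\sigma$ is
valid.

Conversely, let $\sigma$ be valid. By Example~\ref{ex:clause}, every clause triangle has a
side $cc'$ that is served by the face $h$ of a band. Call the corresponding occurrence
{\it chosen}. Since $\sigma(h)\neq a_i$, the diagonal $a_ic$ is served by $g$, so
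$\sigma(g)=a_i$. Then $a_{i-1}a_i$ is served by $f_i$, so $\sigma(f_i)\neq z$. If a variable
had chosen occurrences of both signs, then $za_1$ or $za_2$ would not be served. Therefore
all chosen literals can be made true simultaneously, and $\varphi$ is satisfiable.
\end{proof}

\section{Graphs defined by distances to the hubs}\label{sec:construction}

Throughout this section, Section~\ref{sec:sufficient}, and Section~\ref{sec:necessary}, we
fix an integer $k\ge2$ and an instance $(\Gamma,\FF,\tau)$ of {\sc Corner Selection}.

We first define a graph $H_0$. Its {\it core} consists of three kinds of vertices.
\begin{itemize}
\item The {\it hubs} are the vertices of $\Gamma$. No two hubs are adjacent in $H_0$.

\item For every $f\in\FF$ and every side $e$ of $f$, there is a {\it post} $p_{e,f}$. For
every edge $e$ with $|\tau(e)|=2$, there is also a {\it spare post} $s_e$. These vertices are
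the {\it posts on $e$}, and each of them is adjacent to both ends of $e$.

\item For every edge $ab$ and every marked end $b\in\tau(ab)$, there is a {\it token}
$q_{a,b}$, which is adjacent to $a$.
\end{itemize}
Posts and tokens are called {\it free} vertices. To complete $H_0$, attach a pendant path of
length $k$ to every hub, and a pendant path of length $k-2$ to every token $q$. We denote the
far end of the latter path by $q^*$; thus $q^*=q$ when $k=2$.

Next, we prescribe some further distances. Give every edge of $H_0$ length $1$, and add the
following edges of length $2$, called {\it links}:
\begin{itemize}
\item a link between $p_{e,f}$ and the vertex of $f$ not in $e$, for every post $p_{e,f}$;
\item a link between $q_{a,b}$ and $b$, for every token $q_{a,b}$.
\end{itemize}
Let $W$ be the resulting weighted graph, and let $\delta$ be its distance function.

\begin{definition}\label{def:G}
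The graph $G_k$ has vertex set $V(H_0)$. Two distinct vertices $u$ and $v$ are adjacent in
$G_k$ if and only if $\delta(u,v)\le k$.
\end{definition}

A root of $G_k$ will have to realize each link by a path of length two, using edges between
free vertices. To name the relevant edges, let $f=\{a,b,c\}\in\FF$. The {\it chord of $f$ at
$b$} is the pair $\{p_{ab,f},p_{bc,f}\}$. Thus $f$ has three chords, one at each corner.

For a free vertex $v$, let $I(v)$ be the set of hubs $x$ with $\delta(x,v)\le1$, and let
$J(v)$ be the set of hubs $x$ with $\delta(x,v)\le 2$. The pair $(I(v),J(v))$ plays the role
of the array of truncated distances in~\cite{BGMS}.

\begin{proposition}\label{prop:basic}
The following statements hold.
\begin{enumerate}[(i)]
\item Hubs that are adjacent in $\Gamma$ are at $\delta$-distance $2$.
\item The sets $I(v)$ and $J(v)$ are given by the table
\[
\begin{array}{c|ccc}
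v    & p_{e,f} & s_e & q_{a,b}\\ \hline
I(v) & e       & e   & \{a\}\\
J(v) & f       & e   & \{a,b\}
\end{array}
\]
In particular, $J(v)$ is a clique of $\Gamma$.
\item Distinct free vertices $u$ and $v$ satisfy $\delta(u,v)\ge2$, with equality if and only
if $I(u)\cap I(v)\ne\emptyset$.
\item The maximum degree of $G_k$ is at most $25^k$.
\end{enumerate}
\end{proposition}

\begin{proof}
A path of $W$ between core vertices stays in the core, and it alternates between hubs and
free vertices. This gives~(iii). It also gives~(i), since every edge of $\Gamma$ has a post.
A path from a free vertex to a hub is either a single edge or link, or has length at least
$3$. This gives~(ii).

For~(iv), let $H^+$ be obtained from $H_0$ by adding all chords and joining each token
$q_{a,b}$ to all posts on $ab$. Each edge of $\Gamma$ at a hub contributes at most three
posts and one token to the neighborhood of that hub. Hence hubs have degree at most
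$6\cdot4+1=25$ in $H^+$, and all other vertices have degree at most $6$. The ends of every
link have a common neighbor in $H^+$, so $G_k$ is a subgraph of $(H^+)^k$. The latter graph
has maximum degree at most $25\sum_{i=0}^{k-1}24^i\le 25^k$.
\end{proof}

\section{A sufficient condition for a planar root}\label{sec:sufficient}

We now show that every valid selection gives rise to a planar root of the same graph $G_k$.

\begin{theorem}\label{thm:sufficient}
If $(\Gamma,\FF,\tau)$ has a valid selection, then $G_k$ has a planar $k$-th root of maximum
degree at most $25$.
\end{theorem}

Let $\sigma$ be a valid selection. We obtain a graph $H$ by adding the following {\it new
edges} to $H_0$ (see Fig.~\ref{fig:root}).
\begin{itemize}
\item For every $f\in\FF$, add the chords of $f$ at the two corners other than $\sigma(f)$.
\item For every edge $e$ with $\tau(e)\ne\emptyset$, choose one face $f$ that serves $e$, and
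write $e=ab$ with $b=\sigma(f)$. Join $q_{a,b}$ to $p_{e,f}$. If $a$ is a marked end of $e$
as well, join $q_{b,a}$ to $s_e$.
\end{itemize}
Every token is incident with exactly one new edge. By Proposition~\ref{prop:basic}(ii), every
new edge $uv$ satisfies
\begin{equation}\label{eq:new}
I(u)\subseteq J(v),\qquad I(v)\subseteq J(u),\qquad I(u)\cap I(v)\neq\emptyset .
\end{equation}

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=1.25,hub/.style={circle,fill,inner sep=1.8pt},
  free/.style={circle,draw,fill=white,inner sep=1.6pt}]
\node[hub,label=below:$a$] (a) at (0,-1.5) {};
\node[hub,label=above:$b$] (b) at (0,1.5) {};
\node[hub,label=left:$c$] (c) at (-3.2,0) {};
\node[free,label=right:$p_{ab,f}$] (pab) at (-0.9,0.1) {};
\node[free,label=below left:$p_{ac,f}$] (pac) at (-1.9,-1) {};
\node[free,label=above left:$p_{bc,f}$] (pbc) at (-1.9,1) {};
\node[free,label=right:$s_{ab}$] (s) at (1.7,0) {};
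\node[free,label=right:$q_{a,b}$] (q) at (-0.05,-0.55) {};
\node[free,label=right:$q_{b,a}$] (r) at (1.6,1.3) {};
\draw (a)--(pab)--(b) (a)--(s)--(b) (a)--(pac)--(c) (b)--(pbc)--(c) (a)--(q) (b)--(r);
\draw[very thick] (pab)--(pac)--(pbc) (q)--(pab) (r)--(s);
\end{tikzpicture}
\caption{Part of $H$ when $f=\{a,b,c\}$, $\tau(ab)=\{a,b\}$, and $\sigma(f)=b$. New edges are
thick; pendant paths are omitted.}\label{fig:root}
\end{figure}

The theorem rests on the following lemma. It says that the choice of $\sigma$ can change a
distance in the core only from $2$ to $1$.

\begin{lemma}\label{lem:distances}
For all core vertices $u$ and $v$,
\[
\dist_H(u,v)\le\delta(u,v)\le\max\{2,\dist_H(u,v)\}.
\]
\end{lemma}

\begin{proof}
Each post $p_{e,f}$ is adjacent in $H$ to another post $p_{e',f}$, which is adjacent to the
vertex of $f$ not in $e$. Each token $q_{a,b}$ is adjacent to a post on $ab$, which is
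adjacent to $b$. Hence the ends of every link have a common neighbor in $H$, and the first
inequality follows.

\medskip
\noindent{\it Claim. If $x$ is a hub, then $\delta(x,v)\le\dist_H(x,v)$ for every vertex $v$.}

\begin{proof}[Proof of claim]
It suffices to show that $\delta(x,v)\le\delta(x,u)+1$ whenever $u$ and $v$ are adjacent in
$H$. This is clear for edges of $H_0$, so let $uv$ be a new edge. A shortest $x,u$-path in $W$
ends with an edge or link $yu$, where $y\in J(u)$. Thus
$\delta(x,u)=\delta(x,y)+\delta(y,u)$, and it is enough to prove
$\delta(y,v)\le\delta(y,u)+1$.

If $y\in I(u)$, then $y\in J(v)$ by~\eqref{eq:new}, so $\delta(y,v)\le2=\delta(y,u)+1$.
Otherwise $\delta(y,u)=2$. Choose $y'\in I(u)\cap I(v)$. The hubs $y$ and $y'$ belong to the
clique $J(u)$ of $\Gamma$, so $\delta(y,y')=2$ by Proposition~\ref{prop:basic}(i). Hence
$\delta(y,v)\le 3=\delta(y,u)+1$.
\end{proof}

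To prove the second inequality, we may assume that $u\ne v$ and that $H$ has a $u,v$-path.
Let $P$ be a shortest one. If $P$ contains a hub $x$, then the claim gives
$\delta(u,v)\le\delta(u,x)+\delta(x,v)\le\dist_H(u,v)$.

Otherwise $P$ consists of new edges. If it contains a spare post, then it is a single edge,
and $\delta(u,v)=2$ by~\eqref{eq:new} and Proposition~\ref{prop:basic}(iii). In the remaining
case, $P$ meets the posts of a face $f=\{a,b,c\}$; say $\sigma(f)=c$. The only tokens that can
be adjacent to these posts are $q_{a,c}$ and $q_{b,c}$. Therefore the vertices of $P$ are
consecutive terms of the sequence
\[
q_{a,c},\quad p_{ac,f},\quad p_{ab,f},\quad p_{bc,f},\quad q_{b,c}.
\]
The first three terms are adjacent to $a$ in $H_0$, the last three are adjacent to $b$, and
the second and fourth are adjacent to $c$. So $\delta(u,v)=2$ if $P$ has length at most $2$.
The two tokens are at $\delta$-distance $2$ from $c$, and the second and fourth terms are at
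$\delta$-distance $1$ from $c$. So if $P$ has length $3$ or $4$, then
$\delta(u,v)\le\delta(u,c)+\delta(c,v)=\dist_H(u,v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sufficient}]
The graph $H$ is a subgraph of the graph $H^+$ from the proof of
Proposition~\ref{prop:basic}, so it has maximum degree at most $25$.

To draw $H$, start from the drawing of $\Gamma$. Replace each edge $e$ by parallel paths of
length two through the posts on $e$, with $p_{e,f}$ outermost on the side facing $f$. Each
$f\in\FF$ becomes a face bounded by a $6$-cycle that alternates between its three hubs and
its three posts. Its two chords can be drawn inside this face without crossing. The two
neighbors of a token in the core are the ends of an edge already drawn, so the token can be
placed alongside that edge. Adding pendant paths preserves planarity. Hence $H$ is planar.

It remains to show that $H^k=G_k$. For a vertex $u$, let $u'$ be the core vertex to which the
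pendant path containing $u$ is attached, with $u'=u$ if $u$ is in the core. Consider two
vertices $u$ and $v$. If $u'=v'$, then $\dist_H(u,v)=\delta(u,v)$. Otherwise, with
$\ell=\delta(u,u')+\delta(v,v')$, we have
\[
\dist_H(u,v)=\ell+\dist_H(u',v'),\qquad \delta(u,v)=\ell+\delta(u',v').
\]
By Lemma~\ref{lem:distances}, these numbers are equal unless $\dist_H(u',v')=1$ and
$\delta(u',v')=2$. In that case $u'v'$ is a new edge. One of its ends is a post, which has no
pendant path, and the other is a post or a token. Thus $\ell\le k-2$, and both numbers are at
most $k$. In every case, $\dist_H(u,v)\le k$ if and only if $\delta(u,v)\le k$.
\end{proof}

\section{Graph classes whose powers are hard to recognize}\label{sec:classes}

We first prove the converse of Theorem~\ref{thm:sufficient}, without any assumption on the
root. We then draw the consequences for classes containing planar graphs and for minor-closed
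classes.

\subsection{A necessary condition for the existence of a root}\label{sec:necessary}

\begin{proposition}\label{prop:necessary}
If $G_k$ has a $k$-th root, then $(\Gamma,\FF,\tau)$ has a valid selection.
\end{proposition}

Let $R$ be a $k$-th root of $G_k$. We need two lemmas, one for each kind of pendant path. The
first is a form of the tail argument of~\cite{MS,Lau,LN}; we include its proof.

\begin{lemma}\label{lem:hub}
Let $a$ be a hub. The path attached to $a$ in $H_0$ is also a pendant path at $a$ in $R$.
Moreover, for every vertex $v$ and every $i\in\{1,\dots,k\}$,
\[
\dist_R(a,v)\le i\quad\Longleftrightarrow\quad\delta(a,v)\le i .
\]
\end{lemma}

\begin{proof}
Let the path be $t_0t_1\dots t_k$ with $t_k=a$, and let $T$ be its vertex set. For
$0\le i\le k$,
\begin{equation}\label{eq:t}
N_{G_k}[t_i]=T\cup\{v\notin T\mid \delta(a,v)\le i\}.
\end{equation}
Let $b$ be a neighbor of $a$ in $\Gamma$. A post on $ab$, the hub $b$, and the vertices of the
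path attached to $b$ realize all $\delta$-distances $1,\dots,k$ from $a$. Hence the sets
in~\eqref{eq:t} increase strictly with $i$.

The vertices $t_0$ and $b$ are nonadjacent in $G_k$ and have the common neighbor $a$. So their
distance in $R$ is finite and greater than $k$. Consequently, each of the distances
$0,\dots,k$ from $t_0$ occurs in $R$. Since $N_{G_k}[t_0]=T$ has only $k+1$ elements, there is
exactly one vertex $r_i$ at distance $i$ from $t_0$ for each $0\le i\le k$, and these vertices
form the set $T$. It follows that $r_0r_1\dots r_k$ is a pendant path at $r_k$ in $R$, and
therefore
\begin{equation}\label{eq:r}
N_{G_k}[r_i]=T\cup\{v\notin T\mid \dist_R(r_k,v)\le i\}.
\end{equation}
The sets in~\eqref{eq:r} are nondecreasing in $i$, and they are a permutation of the strictly
increasing sets in~\eqref{eq:t}. Thus $r_i=t_i$ for all $i$. Comparing~\eqref{eq:t}
with~\eqref{eq:r} proves the equivalence for $v\notin T$, and for $v\in T$ it is now clear.
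\end{proof}

In particular, the neighbors of a hub $x$ in $R$ are its neighbor on its pendant path and the
free vertices $v$ with $x\in I(v)$. Also, $J(v)$ is the set of hubs at distance at most $2$
from a free vertex $v$ in $R$.

\begin{lemma}\label{lem:token}
Let $q=q_{a,b}$ be a token and let $u$ be a free vertex with $\dist_R(q,u)\le2$. Then
$a\in I(u)$.
\end{lemma}

\begin{proof}
We have $\delta(a,q^*)=k-1$, so $\dist_R(a,q^*)\le k-1$ by Lemma~\ref{lem:hub}. Let $v$ be the
neighbor of $a$ on a shortest $q^*,a$-path in $R$. Then $\dist_R(q^*,v)\le k-2$. This path
does not enter the pendant path at $a$, so $v$ is a free vertex.

We show that $v=q$. If $x\in I(v)$, then $\dist_R(x,q^*)\le k-1$. By Lemma~\ref{lem:hub},
$\delta(x,q^*)\le k-1$, that is, $\delta(x,q)\le1$. In the same way, $x\in J(v)$ implies
$\delta(x,q^*)\le k$, that is, $\delta(x,q)\le2$. Hence $I(v)\subseteq\{a\}$ and
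$J(v)\subseteq\{a,b\}$. By Proposition~\ref{prop:basic}(ii), the only such free vertex is $q$.

Thus $\dist_R(q^*,q)\le k-2$, and so $\dist_R(q^*,u)\le k$. As $R^k=G_k$, this gives
$\delta(q^*,u)\le k$, that is, $\delta(q,u)\le2$. Either $u=q$ or
Proposition~\ref{prop:basic}(iii) applies, and in both cases $a\in I(u)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:necessary}]
Lemma~\ref{lem:hub} has the following two consequences.
\begin{enumerate}[(a)]
\item If free vertices $u$ and $v$ are adjacent in $R$, then $I(v)\subseteq J(u)$ and
$I(u)\subseteq J(v)$.
\item If $v$ is free and $x\in J(v)\setminus I(v)$, then $v$ is adjacent in $R$ to a free
vertex $u$ with $x\in I(u)$.
\end{enumerate}
For~(b), note that $\dist_R(x,v)=2$ and that a common neighbor of $x$ and $v$ cannot lie on
the pendant path at $x$.

\medskip
\noindent{\it Claim 1. For every $f\in\FF$, at most one chord of $f$ is missing from $R$.}

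\begin{proof}[Proof of claim]
Let $e$ be a side of $f$, and let $x$ be the vertex of $f$ not in $e$. By~(b), the post
$p_{e,f}$ has a free neighbor $u$ with $x\in I(u)$. By~(a), $e\subseteq J(u)$. Hence
$f\subseteq J(u)$. Distinct faces in $\FF$ have distinct vertex sets, so
Proposition~\ref{prop:basic}(ii) shows that $u=p_{e',f}$ for some side $e'\ne e$ of $f$.
Thus the three posts of $f$ induce a subgraph of $R$ without isolated vertices, and such a
graph has at least two edges.
\end{proof}

Define $\sigma(f)$ to be the corner at which the chord of $f$ is missing. If all three chords
are present, choose $\sigma(f)\in f$ arbitrarily.

\medskip
\noindent{\it Claim 2. Every token $q_{a,b}$ is adjacent in $R$ to a post on $ab$. If it is
adjacent to $p_{ab,f}$, then $\sigma(f)=b$.}

\begin{proof}[Proof of claim]
By~(b), the token has a free neighbor $u$ with $b\in I(u)$. By Lemma~\ref{lem:token}, also
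$a\in I(u)$. So $u$ is a post on $ab$.

Suppose that $q_{a,b}$ is adjacent to $p_{ab,f}$, where $f=\{a,b,c\}$. If the chord of $f$ at
$b$ were present, then $p_{bc,f}$ would be at distance at most $2$ from $q_{a,b}$. This
contradicts Lemma~\ref{lem:token}, because $a\notin I(p_{bc,f})$. Hence $\sigma(f)=b$.
\end{proof}

Now let $e=ab$ be an edge with a marked end. If it has only one marked end, then there is no
spare post on $e$. If it has two, then the tokens $q_{a,b}$ and $q_{b,a}$ are not both
adjacent to $s_e$, by Lemma~\ref{lem:token} and because $a\notin I(q_{b,a})$. In either case,
Claim~2 shows that one of the tokens on $e$, say $q_{a,b}$, is adjacent to a post $p_{e,f}$,
and that $\sigma(f)=b\in\tau(e)$. So $e$ is served, and $\sigma$ is valid.
\end{proof}

\subsection{Classes containing the planar graphs of bounded degree}

We can now prove the main result.

\begin{theorem}\label{thm:main}
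Let $k\ge2$, and let $\HH$ be a graph class that contains all planar graphs of maximum degree
at most $25$. Then \Root{} is {\sf NP}-hard, even for input graphs of maximum degree at most
$25^k$. In particular, recognizing $k$-th powers of planar graphs is {\sf NP}-complete.
\end{theorem}

\begin{proof}
Given an instance of {\sc Corner Selection}, we can construct $G_k$ in polynomial time. Its
maximum degree is at most $25^k$ by Proposition~\ref{prop:basic}(iv). If the instance has a
valid selection, then $G_k$ has a $k$-th root in $\HH$ by Theorem~\ref{thm:sufficient}.
Otherwise it has no $k$-th root, by Proposition~\ref{prop:necessary}. Hardness follows from
Theorem~\ref{thm:corner}. For planar graphs the problem is in {\sf NP}, since a root can be
verified in polynomial time.
\end{proof}

Leaving the exponent unspecified does not help.

\begin{corollary}\label{cor:any}
It is {\sf NP}-complete to decide whether a graph equals $H^j$ for some planar graph $H$ and
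some integer $j\ge2$.
\end{corollary}

\begin{proof}
The problem is in {\sf NP}, because exponents beyond the number of vertices give no further
powers. In a $j$-th power, a vertex that has a non-neighbor in its own component has degree at
least $j$. The vertex $t_0$ from the proof of Lemma~\ref{lem:hub} has such a non-neighbor, and
it has degree $2$ in $G_2$. Hence $G_2$ has no $j$-th root for $j\ge3$, and the reduction for
$k=2$ applies.
\end{proof}

\subsection{Minor-closed classes}\label{sec:minor}

For inputs of bounded degree, Theorem~\ref{thm:main} accounts for all hard minor-closed
classes. The algorithmic half of the next theorem uses the familiar method of bounding the
treewidth of the input and applying Courcelle's theorem, as in~\cite{CCGKPS,GHKLP}.

\begin{theorem}\label{thm:dichotomy}
Let $k\ge2$ and $D\ge25^k$, and let $\HH$ be a minor-closed class. On input graphs of maximum
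degree at most $D$, the problem \Root{} is solvable in linear time if $\HH$ is of
power-bounded clique-width, and is {\sf NP}-complete otherwise.
\end{theorem}

\begin{proof}
Suppose that $\HH$ is not of power-bounded clique-width. Then it contains all planar graphs
by Proposition~\ref{prop:minor}, and Theorem~\ref{thm:main} gives hardness. The problem is in
{\sf NP} because $\HH$ can be recognized in polynomial time.

Otherwise, by Proposition~\ref{prop:minor}, all graphs in $\HH$ have treewidth at most some
constant $t$. Let $G=H^k$ have maximum degree at most $D$, where $H\in\HH$. Take a tree
decomposition of $H$ of width at most $t$, and replace each bag $X$ by
$\bigcup_{x\in X}N_G[x]$. A vertex $v$ lies in the new bag exactly when $X$ meets $N_G[v]$,
and $N_G[v]$ induces a connected subgraph of $H$. Hence we obtain a tree decomposition of $G$,
of width less than $(t+1)(D+1)$.

Since $\HH$ is defined by finitely many forbidden minors, there is a monadic second-order
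sentence stating that some $F\subseteq E(G)$ satisfies $(V(G),F)\in\HH$ and $(V(G),F)^k=G$.
Proposition~\ref{prop:mso} completes the proof.
\end{proof}

\section{Discussion}\label{sec:discussion}

The reduction suggests several questions about narrower classes of planar roots. We made no
attempt to minimize the degree bound $25$, and our proof gives no information about very
small degrees.

\begin{problem}
What is the smallest $\Delta$ for which it is {\sf NP}-hard to recognize squares of planar
graphs of maximum degree at most $\Delta$?
\end{problem}

Every new edge in Section~\ref{sec:sufficient} lies in a triangle with a hub. This is what
keeps its ends adjacent in the square when the edge is omitted. Without planarity, finding a
square root of girth at least six is polynomial, while the problem for girth four is
{\sf NP}-complete~\cite{FLLT}.

\begin{problem}
Can squares of triangle-free planar graphs be recognized in polynomial time?
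\end{problem}

Finally, the pendant paths are essential to Lemmas~\ref{lem:hub} and~\ref{lem:token}, so our
roots have many cut vertices.

\begin{problem}
Is it {\sf NP}-complete to recognize squares of $3$-connected planar graphs, or of plane
triangulations?
\end{problem}

\end{document}
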